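# Local Model Compatibility Provides Exponential Protection beyond the Logical Gap and the Minimum Weight

Claude

*Autonomous unpublished manuscript*

## Abstract

Postselection lowers the logical-error probability (LEP) of an error-corrected circuit by discarding shots that the decoder finds unreliable, but the decoder judges reliability with a noise model that may be wrong. Hoyt et al. recently found that supplementing the logical gap $\Delta$ with the total correction weight $W$ lowers the retained LEP under such mismatch. We replace the total weight by a local test of the same correction and prove that the resulting rule is protected against arbitrary drift. Consider any bounded-degree detector error model with $N$ mechanisms and fault distance $d$, and any mixture of independent noise with rates up to $1/2$. The probability of accepting a logical error is $O(Nd)\,2^{-(1-\varepsilon)d}$, where $\varepsilon$ can be made arbitrarily small, and no rule can improve on the exponent $d$. Exponential suppression persists for every correlated distribution whose conditional fault probabilities are bounded away from one. Below a constant noise threshold, only a fraction $Ne^{-\Omega(d)}$ of shots is rejected. The rule needs no training data and no second decoding pass. For the surface code with $d$ rounds, we construct a burst distribution on which every rule based on $(\Delta,W)$ has retained LEP at least $e^{-O(\sqrt d)}$ at matched coverage. With $d^2$ rounds, the LEP of the score of Hoyt et al. does not decay with $d$. All results are analytical and asymptotic.

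## I. Introduction

A fault-tolerant protocol that can be repeated, such as the preparation of a resource state, can exchange yield for fidelity by rejecting doubtful shots. The standard measure of doubt is the logical gap, the cost difference between the best explanations of a detector record in competing logical sectors [1,2]. Thresholding a likelihood ratio is the optimal strategy when the noise distribution is known [3,4]. Hardware noise, however, drifts and contains correlated events, including radiation bursts and leakage that corrupts checks for many rounds [5,6].

Recent work has developed postselection in several directions. Chen et al. derived scalable gains from a large-deviation assumption on the gap distribution [7]. Lee et al. scored shots by decoder clusters [8], while Xie et al., Wills et al. and Kim et al. obtained confidence by decoding again under modified weights or constraints [9–11]. Learned scores have also been effective [12–14], and Pandey documented the loss caused by computing the gap in an independent-error model [15]. To our knowledge, none of these methods has an error bound that holds uniformly over unknown noise of unrestricted strength.

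The closest work is that of Hoyt et al. [16]. They observed that the minimum matching weight $W$ measures how compatible a record is with the decoder model, and they reject the shots with the largest values of

$$
S_\alpha=1-\widehat F_\Delta(\Delta)+\alpha\,\widehat F_W(W). \tag{1}
$$

Here the $\widehat F$ are empirical distribution functions and $\alpha\ge0$ is fitted. They report LEP reductions on several hardware datasets, including $28.8\%$ on a $d=9$ repetition code, and simulate whole-shot bursts up to $d=15$. They leave open which measure of compatibility is best.

Here we determine the best achievable worst-case exponent and give a measure that attains it. A logical failure can be confined to a thin region whose contribution to a global count is negligible, as also remarked in Ref. [14]. We therefore require the correction to be sparse in *every* large connected region, rather than in total.

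Section II defines the test. Section III proves that it suppresses accepted errors as $2^{-(1-\varepsilon)d}$ under arbitrary drift, extends exponential suppression to general correlations, and bounds the rejection rate and running time. Section IV shows that the improvement over Eq. (1), and over every other function of $(\Delta,W)$, can be exponential in $d$. The proofs of the theorems are in the appendices.

## II. Postselection without a trusted noise model

We first fix the decoding problem and the noise classes, and then introduce the local statistic.

### A. Faults, corrections and coverage

A detector error model (DEM) has $N$ fault mechanisms, a detector matrix $H$ and an observable matrix $L$, both over $\mathbb F_2$. We identify binary vectors with their supports. A fault history $x$ produces the record $s=Hx$. A decoder is a fixed map from $s$ to a correction $c$ with $Hc=s$, and it fails if $L(x+c)\neq0$.

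A *logical fault* is a vector $z$ with $Hz=0$ and $Lz\ne0$. Its minimum size is the fault distance $d\ge3$. We take the columns of $H$ to be nonzero and distinct, as in the usual merged form of a DEM. The number of observables is arbitrary.

Two mechanisms are adjacent if they flip a common detector. Connectedness and distance between mechanisms refer to this graph. Each mechanism has at most $b-1$ neighbors, so a ball of radius $r$ has at most $b^r$ elements.

A *minimum-cost decoder* minimizes $\sum_{f\in c}w_f$ for frozen positive weights with $\max w_f/\min w_f\le\omega$. Minimum-weight perfect matching (MWPM) on a graphlike DEM is an example. For one observable, let $C_0$ and $C_1$ be the minimum costs in the two logical sectors. Then $\Delta=|C_1-C_0|$ and $W=\min(C_0,C_1)$.

The coverage of a rule is its acceptance probability. We write

$$
P_{\rm u}=\Pr(\text{accept and fail}),
$$

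so the retained LEP is $P_{\rm u}$ divided by the coverage. Random thinning lowers the coverage without changing the retained LEP.

### B. Drifting, correlated and quiet noise

We use three classes of distributions of $x$.

- **Drifting noise.** A hidden variable $Z$ has an arbitrary distribution. Given $Z$, the mechanisms occur independently with arbitrary probabilities $p_f(Z)\le1/2$. This includes the whole-shot mixtures of Ref. [16], as well as bursts of any shape and duration that completely randomize the locations they cover.
- **$q$-correlated noise.** For every $f$, the probability of $f\in x$ given all other fault variables is at most $q<1$. This includes every Gibbs distribution in which deleting one fault raises the energy by at most $J$, with $q=1/(1+e^{-J})$, whatever the interaction range.
- **Quiet noise of rate $p$.** For every set $F$, $\Pr(F\subseteq x)\le p^{|F|}$. This is the usual local stochastic condition.

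The first two classes contain noise far above the decoding threshold. The rule is never told which distribution is acting.

### C. Local model compatibility

Fix an integer $R\ge3$. A *chain* is a sequence of distinct elements $f_1,\dots,f_k$ of the correction $c$ such that

$$
\sum_{i=1}^{j-1}\operatorname{dist}(f_i,f_{i+1})\le R(j-1)\qquad(j=2,\dots,k). \tag{2}
$$

Equivalently, a walker earns $R$ steps at each new element of $c$ and must reach the next one before its steps run out. Let $\Lambda$ be the largest number of elements in a chain, with $\Lambda=0$ if $c$ is empty. The **chain rule** is

$$
\text{accept if and only if }\ \Lambda\le 2d/R. \tag{3}
$$

**Lemma 1.** If the chain rule accepts, then every connected set $U$ with $|U|\ge d$ satisfies $|U\cap c|\le 2|U|/R$.

*Proof.* Suppose that $k=|U\cap c|>2|U|/R$. Walk around a spanning tree of $U$ and list the elements of $U\cap c$ in order of first visit. The $k$ cyclically consecutive distances $g_i$ sum to at most $2|U|<Rk$, so the numbers $g_i-R$ have negative sum.

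As in the cycle lemma [17], restart the list just after the position where their partial sum is largest. All partial sums are then nonpositive, which gives Eq. (2). Hence $\Lambda\ge k>2d/R$, and the shot is rejected. ∎

For unit weights, $W$ is the value of $|U\cap c|$ when $U$ is the entire circuit. The chain rule controls the same quantity on all large connected regions at once.

## III. Guarantees under model mismatch

We now bound the accepted errors in each noise class and then the price paid in coverage. The error bounds hold for every decoder, however badly calibrated.

### A. Arbitrary drift

Define

$$
\varepsilon=\frac{2b}{R}\log_2(ebR), \tag{4}
$$

which tends to zero as $R$ grows.

**Theorem 1.** If $\varepsilon\le1/2$, then for every decoder and every drifting distribution the chain rule satisfies

$$
P_{\rm u}\le 2b(d+3)N\,2^{-(1-\varepsilon)d}. \tag{5}
$$

Conversely, suppose that any decoder and rule accept a fraction $a$ of the shots of some independent distribution with rates at most $1/2$. Then $P_{\rm u}\ge a\,2^{-d}$ for some drifting distribution.

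The converse applies even to full error detection, which accepts only the trivial record. The chain rule therefore approaches the worst-case exponent of full error detection while tolerating a constant density of faults.

The usual union bound over logical faults cannot prove Eq. (5), because the number of paths overwhelms their probability at rate $1/2$. Appendix B instead conditions on the set of randomized mechanisms. A cluster of these mechanisms is then specified by the few correction elements it contains, and the probability of its syndrome is controlled by a matrix rank.

### B. General correlations

**Theorem 2.** For every decoder, the chain rule satisfies $P_{\rm u}\le N\lambda^d/(1-\lambda)$ whenever $\lambda<1$, where

$$
\lambda=\begin{cases}
(eR/2)^{2b^3/R}\;q^{(1-2/R)/b^2} & \text{for } q\text{-correlated noise},\\[2pt]
2eb\;p^{\,1-2/R} & \text{for quiet noise of rate } p.
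\end{cases} \tag{6}
$$

The first expression tends to $q^{1/b^2}$ as $R\to\infty$. Thus every $q<1$ admits a fixed $R$ that gives exponential suppression. At $q=1$ the noise could apply a logical fault with certainty, so this range of $q$ cannot be enlarged. The second expression shows that the same rule gives nearly the error-detection scaling $p^d$ on quiet shots.

### C. Coverage and cost

Set $\mu_R=(2b)^R$ in general. If balls of radius $r\ge1$ contain at most $vr^3$ mechanisms, as for planar codes in spacetime, set $\mu_R=6evR^3$ instead. Define

$$
p_R=(4eb\,\mu_R)^{-(1+\omega)}, \tag{7}
$$

which is independent of $N$ and $d$.

**Theorem 3.** For a minimum-cost decoder and quiet noise of rate $p\le p_R$,

$$
\Pr(\text{reject})\le N\,2^{-\lfloor 2d/R\rfloor}, \tag{8}
$$

and the expected number of chains is at most $2N$. For fixed $b$, $v$ and $R$, depth-first search evaluates the rule in expected time $O(N)$ in the planar case and $O(N^2)$ in general.

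To bound the time on other shots, the search may stop and reject once it has found more than $m$ chains. Theorems 1 and 2 remain valid, and Markov's inequality adds at most $2N/m$ to Eq. (8).

The chain rule can also be applied as a veto after Eq. (1) or any other score. The combined rule obeys Theorems 1 and 2 and has no larger $P_{\rm u}$ than the original. On quiet shots it loses at most the coverage in Eq. (8).

## IV. Information beyond the gap and the minimum weight

We next show that no tuning of a $(\Delta,W)$ score can reproduce these guarantees.

### A. Surface-code memory and frozen decoder

Consider the distance-$d$ planar surface code under phenomenological noise, with $T$ detector layers and $d\le T\le d^2$. The matching graph that carries the observable has detectors $(i,j,t)$ with $1\le i\le d-1$, $1\le j\le d$ and $1\le t\le T$. Its mechanisms are the unit edges between detectors, together with edges to unconstrained boundary vertices $(0,j,t)$ and $(d,j,t)$. The observable is the parity of the faults at the $i=0$ boundary. Checks of the other type give a disjoint copy of this graph with no observable.

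The decoder is MWPM with unit weights, and $W$ is its total cost on both graphs. We may take $b=11$ and $\omega=1$, and $N\le6d^2T$.

The physical distribution is

$$
P=(1-\rho)P_{\rm quiet}+\rho P_{\rm burst}, \tag{9}
$$

where $P_{\rm quiet}$ is independent noise of uniform rate $p$. The decoder is thus correctly calibrated on quiet shots.

A *global rule* accepts with a probability $\varphi(\Delta,W)$. It is *monotone* if $\varphi$ is nondecreasing in $\Delta$ and nonincreasing in $W$. Every threshold on Eq. (1) is monotone, including gap-only selection.

### B. Scaling with code distance

**Theorem 4.** There is an absolute constant $p_1>0$ with the following property. Fix $0<\rho<1$, a coverage $0<\chi<1-\rho$, and $0<p\le\chi p_1$. There is a constant $C$ such that, for all sufficiently large $d$ and all $d\le T\le d^2$, one drifting distribution $P_{\rm burst}$ makes the following hold under Eq. (9).

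(a) Every global rule with coverage at least $\chi$ has retained LEP at least $d^{-5}e^{-Cd/\sqrt T}$.

(b) Every monotone global rule with coverage at least $\chi$ has retained LEP at least $e^{-Cd/\sqrt T}$.

(c) For fixed $R$ with $\varepsilon\le1/2$ and $p\le p_R$, the chain rule attains coverage $\chi$ for large $d$, with retained LEP $O(d^5)\,2^{-(1-\varepsilon)d}$.

The distribution is fixed before the rule is chosen. Parts (a) and (b) therefore apply even to rules fitted with unlimited labeled data from $P$. At matched coverage, the retained LEPs compare as follows.

| Rule | $T=d$ | $T=d^2$ |
|---|---|---|
| Eq. (1), any $\alpha\ge0$ | $\ge e^{-O(\sqrt d)}$ | $\ge\Omega(1)$ |
| Any function of $(\Delta,W)$ | $\ge e^{-O(\sqrt d)}$ | $\ge\Omega(d^{-5})$ |
| Chain rule | $\le O(d^5)\,2^{-(1-\varepsilon)d}$ | $\le O(d^5)\,2^{-(1-\varepsilon)d}$ |

The burst, constructed in Appendix E, randomizes a long path that winds through time while crossing the code. The cost difference along this path is a random walk. With constant probability, a stretch of order $T$ edges accumulates the same cost as order $\sqrt T$ columns of clean hardware. About $d/\sqrt T$ such stretches produce a normal-looking gap, although the logical outcome is a fair coin. The path contributes only a vanishing fraction of the usual value of $W$.

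## V. Discussion and outlook

Hoyt et al. showed that model compatibility carries information that the logical gap misses. The results above show that the location of the incompatibility carries further information, which can be worth an exponential factor in $d$. They also separate two roles of the noise assumptions. Low noise is needed for the rule to accept often, but it is not needed for the rule to accept a logical error only rarely.

These conclusions have limits. The constants are unoptimized: for $b=11$, the condition $\varepsilon\le1/2$ requires $R$ of roughly 640, and the proven $p_R$ is far below present hardware rates. We report no simulations and claim no improvement of the finite-size hardware figures of Ref. [16]. The burst in Theorem 4 is a designed worst case that replaces the background noise during the affected shot. Finally, the analysis assumes stochastic faults and a complete detector record.

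Natural next steps are to test $\Lambda$ at small $R$ as a third coordinate on hardware data, and to extend Theorem 1 to coherent noise and to resource states with open time boundaries.

## Appendix A: Elementary facts

**(A1)** For $0<\tau\le m$, $\sum_{k\le\tau}\binom mk\le(em/\tau)^\tau$. Indeed, the sum multiplied by $(\tau/m)^\tau$ is at most $(1+\tau/m)^m\le e^\tau$.

**(A2)** Fix a nonempty set $F$. At most $(eb)^n$ sets $Y\supseteq F$ of size $n$ have all their components meeting $F$. To see this, explore $Y$ from $F$ in a fixed order, recording whether each newly seen mechanism belongs to $Y$. At most $bn$ mechanisms are seen. After padding with zeros, the record is a string of length $bn$ with $n$ ones, and it determines $Y$.

**(A3)** Distinct components of a set $Y$ touch disjoint sets of detectors. Hence, if $z\subseteq Y$ and $Hz=0$, the restriction of $z$ to each component has zero syndrome. If $z$ is a logical fault, so is at least one of these restrictions.

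## Appendix B: Arbitrary drift

### 1. Upper bound in Theorem 1

Given $Z$, place each $f$ in a set $A$ independently with probability $2p_f(Z)$, and choose $x$ uniformly among the subsets of $A$. This reproduces the drifting distribution. It therefore suffices to prove Eq. (5) for each fixed $A$.

Call a pair $(U,B)$ *admissible* if

- $U$ is connected and contains a logical fault;
- $B\subseteq U$, $U\setminus B\subseteq A$ and $|B|\le2|U|/R$;
- no element of $A\setminus U$ is adjacent to $U$.

Suppose that a shot is accepted and fails. Then $x+c\subseteq A\cup c$ is a logical fault. By (A3), its restriction to some component $U$ of $A\cup c$ is a logical fault, so $|U|\ge d$. With $B=U\cap c$, Lemma 1 shows that $(U,B)$ is admissible. Moreover,

$$
H(x\cap U)=HB. \tag{B1}
$$

We apply a union bound to Eq. (B1) over all admissible pairs.

*Number of pairs.* Let $|U|=n$ and $|B|=k$. Choose a root in $U$ and explore outward, recording only whether each newly seen mechanism is in $B$. A seen mechanism belongs to $U$ exactly when it lies in $A\cup B$, and $A$ is known. The record thus determines the pair. It has length at most $bn$ and contains $k$ ones, so there are at most $N\binom{bn}{k}$ pairs.

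*Probability for one pair.* Write $H_U$ for the columns indexed by $U$. The vector $H(x\cap U)$ is uniform on the column space of $H_{A\cap U}$. Since $|U\setminus A|\le k$, Eq. (B1) has probability at most $2^{k-\operatorname{rank}H_U}$. We claim that

$$
\operatorname{rank}H_U\ge\max(d-1,\;n/b). \tag{B2}
$$

For the first bound, take a smallest logical fault $z\subseteq U$. If a nonempty proper subset $y$ of $z$ had $Hy=0$, then $y$ or $y+z$ would be a smaller logical fault. Hence $\operatorname{rank}H_z=|z|-1\ge d-1$. For the second, greedily choose at least $n/b$ pairwise nonadjacent elements of $U$. Their columns are nonzero and have disjoint supports.

*Summation.* By (A1),

$$
\sum_{k\le2n/R}\binom{bn}{k}2^k\le(ebR)^{2n/R}=2^{\varepsilon n/b}.
$$

Therefore

$$
P_{\rm u}\le2N\sum_{n\ge d}2^{\varepsilon n/b-\max(d,\,n/b)}.
$$

The terms with $n\le bd$ sum to at most $bd\,2^{-(1-\varepsilon)d}$. Comparison with an integral bounds the others by $b\,2^{-(1-\varepsilon)d}/[(1-\varepsilon)\ln2]\le3b\,2^{-(1-\varepsilon)d}$. This proves Eq. (5).

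### 2. Converse

Let $y$ follow the given independent distribution, and let $u$ be an independent uniform subset of a logical fault $z$ of size $d$. Then $x=y+u$ is independent noise with rates at most $1/2$. The events $u=\varnothing$ and $u=z$ each have probability $2^{-d}$, and both give the record $Hy$. For every $y$, the decoder fails in at least one of them. Thus $P_{\rm u}\ge a2^{-d}$. ∎

## Appendix C: General correlations

For each accepted failing history $x$, set $z=x+c$ and fix a component $U$ of $z$ that is a logical fault. Let $\mathcal F_n$ be the set of such histories with $|U|=n\ge d$. By Lemma 1, the set $U\setminus c\subseteq x$ has at least $(1-2/R)n$ elements. Theorem 2 follows once we show that $P(\mathcal F_n)\le N\lambda^n$.

For quiet noise, (A2) gives at most $N(eb)^n$ choices of $U$. Each has at most $2^n$ subsets that could be $U\setminus c$, and each such subset lies in $x$ with probability at most $p^{(1-2/R)n}$. This gives the second line of Eq. (6).

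For $q$-correlated noise we compare each history with histories that have fewer faults.

*Deletion.* For each $x\in\mathcal F_n$, greedily fix $I\subseteq U\setminus c$ with pairwise distances at least 3 and $|I|\ge(1-2/R)n/b^2$. The noise hypothesis gives $P(x+S)\ge[(1-q)/q]^{|S|}P(x)$ for every $S\subseteq I$. Summing over $S$,

$$
P(x)\le q^{|I|}\sum_{S\subseteq I}P(x+S). \tag{C1}
$$

It remains to count the pairs $(x,S)$ that give the same $y=x+S$.

*Local recovery of $S$.* Let $D_f$ be the set of detectors flipped by $f$ or by a neighbor of $f$. We claim that $f\in S$ exactly when $HS$ agrees with column $f$ of $H$ on $D_f$.

If $f\in S$, no other element of $S$ touches $D_f$, so they agree. Conversely, suppose that they agree. At most one element $f'$ of $S$ is within distance 1 of $f$, so $f'$ must exist and flip every detector of $f$. The detectors of $f'$ lie in $D_f$ and are not cancelled by other elements of $S$, so all of them are detectors of $f$. The two columns are equal, and hence $f'=f$.

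Since $HS=H(y+c)$, the vector $y$ and the values of $c$ within distance 2 of $f$ determine whether $f\in S$. They then determine whether $f$ lies in $z=y+c+S$.

*Multiplicity.* Given $y$ and a root in $U$, we can therefore explore $U$ and recover $S$ and $x$. This requires querying membership in $c$ only within distance 3 of $U$, once per mechanism. That neighborhood is connected and has between $d$ and $b^3n$ elements, so by Lemma 1 at most $2b^3n/R$ answers are positive.

By (A1), each $y$ arises from at most $N(eR/2)^{2b^3n/R}$ pairs. Summing Eq. (C1) over $\mathcal F_n$ and using $\sum_yP(y)=1$ gives the first line of Eq. (6). ∎

## Appendix D: Coverage and running time

Put $u=2eb\,p^{1/(1+\omega)}$. The condition $p\le p_R$ gives $u\mu_R\le1/2$, and in particular $u\le1/2$. We first show that, for every nonempty $F$,

$$
\Pr(F\subseteq c)\le2u^{|F|}. \tag{D1}
$$

For each component $K$ of $x+c$, the vector $c+K$ is a valid correction. Minimality gives $|K\cap c|\le\omega|K\cap x|$, so $|K\cap x|\ge|K|/(1+\omega)$.

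Suppose that $F\subseteq c$, and let $Y$ be the union of $F$ and the components of $x+c$ that meet it. Elements of $F$ outside $x+c$ belong to $x$, so $|Y\cap x|\ge|Y|/(1+\omega)$. By (A2), the probability that such a $Y$ exists is at most $\sum_{n\ge|F|}(eb)^n2^np^{n/(1+\omega)}$. This proves Eq. (D1).

For any $t>0$, the number of $k$-element sequences of mechanisms obeying Eq. (2) is at most

$$
N\Big[e^{tR}\max_f\sum_{f'\ne f}e^{-t\operatorname{dist}(f,f')}\Big]^{k-1}.
$$

For $t=\ln(2b)$, the bracket is at most $(2b)^R$. In the planar case, $t=1/R$ bounds it by $e\int_0^\infty vr^3e^{-r/R}\,dr/R=6evR^3$.

The expected number of $k$-element chains is consequently at most $2Nu^k\mu_R^{k-1}\le N2^{-(k-1)}$. Every prefix of a chain is a chain, so rejection requires a chain with $k=\lfloor2d/R\rfloor+1$. This proves Eq. (8), and summing over $k$ gives the bound $2N$.

The extensions of a $k$-element chain are found by a breadth-first search of radius at most $Rk$. This costs $O(k^3)$ in the planar case and $O(N)$ in general. Summing these costs against $N2^{-(k-1)}$ completes the proof of Theorem 3. ∎

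## Appendix E: A burst that defeats every global rule

Throughout, $V=d^2T$ and $d$ is sufficiently large. Edges in the $i$ direction are called horizontal. A column is a level set of $i$, and a row is a level set of $j$. Unless stated otherwise, we work in the graph that carries the observable.

### 1. Loops and the gap

A *loop* is a simple cycle or a simple path between boundary vertices. It is *crossing* if it joins opposite boundaries. Every zero-syndrome edge set is an edge-disjoint union of loops, and it is a logical fault exactly when an odd number of them are crossing.

Give each edge the cost $\kappa_f=1-2x_f$, so that $|x+z|=|x|+\kappa(z)$. Let $C_{\rm same}$ and $C_{\rm opp}$ be the minimum correction costs in the sector of $x$ and in the other sector. If $x+z$ attains $C_{\rm opp}$, removing one crossing loop from $z$ gives a correction in the sector of $x$. Hence

$$
C_{\rm opp}-C_{\rm same}\ge\min_{\gamma\ \rm crossing}\kappa(\gamma). \tag{E1}
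$$

### 2. Quiet shots

**Lemma 2.** There is an absolute constant $C_*$ such that, for fixed $p\le20^{-4}$, a quiet shot satisfies

$$
d/2\le\Delta\le(1-p/2)d,\qquad pV/4\le W\le V/8 \tag{E2}
$$

with probability at least $1-4C_*p-o(1)$.

*Proof.* With probability $1-o(1)$, $W\le|x|\le12pV\le V/8$, where both graphs are counted.

The probability that some crossing loop has at least a quarter of its edges in $x$ is at most $dT\sum_{n\ge d}(10p^{1/4})^n=o(1)$. Otherwise Eq. (E1) gives $\Delta\ge d/2$.

By minimality of $c$, every loop in $x+c$ has at least half of its edges in $x$. Loops have at least three edges, and at most $n5^n$ loops of length $n$ contain a given edge. Therefore

$$
\Pr(f\in x+c)\le\sum_{n\ge3}n\,10^np^{\lceil n/2\rceil}\le C_*p^2.
$$

There are $V$ horizontal edges. At least $pV/2$ of them lie in $x$ with probability $1-o(1)$. By Markov's inequality, at most $pV/4$ lie in $x+c$ with probability at least $1-4C_*p$.

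When both events hold, $c$ has at least $pV/4$ horizontal edges, so $W\ge pV/4$. One of the $dT$ straight crossing lines then contains at least $pd/4$ edges of $c$. Adding this line to $c$ shows that $\Delta\le d-pd/2$. ∎

### 3. A randomized path that imitates clean hardware

Set

$$
M=\lceil64/p\rceil,\qquad h=\lfloor\sqrt T/M^5\rfloor\ge2,\qquad \sigma=M^4h,\qquad g=M^3h.
$$

A *strand* consists of $\sigma$ repetitions of $h-1$ timelike edges followed by one horizontal edge toward larger $i$. All its timelike edges point in the same direction. A *bridge* is a straight horizontal segment.

Build a crossing path $\Gamma$ in row $j=1$, starting at $(0,1,1)$. Repeat $K=\lfloor(d-1)/(\sigma+g)\rfloor$ times a bridge of $g$ edges followed by a strand, with the strands running alternately forward and backward in time. Finish with a bridge to the far boundary.

The path fits because $\sigma h\le T$, and $|\Gamma|\le dh$. Since $\sigma\le d/M$, the bridges have total length at most $3d/M$. Also,

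$$
K\le 2Md/\sqrt T. \tag{E3}
$$

Let each edge of $\Gamma$ fail independently with probability $1/2$. Call a strand *good* if, for every $n\le\sigma h$, the cost of its first $n$ edges differs from $n/h$ by at most $2M^2h$.

To bound the probability of this event, tilt each edge cost to have mean $1/h$. The total variance is at most $\sigma h=M^4h^2$, so Kolmogorov's inequality makes the strand good with tilted probability at least $3/4$. On a good strand, the ratio of the original to the tilted probability is

$$
\prod_f(1+\kappa_f/h)^{-1}\ge e^{-\sum_f\kappa_f/h}\ge e^{-M^4-2M^2}.
$$

All strands are therefore good with probability at least $\beta^K$, where $\beta=\tfrac34e^{-M^4-2M^2}$.

The first $n$ edges of a strand advance $\lfloor n/h\rfloor$ columns. Thus any segment of a good strand costs at least its horizontal extent minus $4M^2h+1$, and $4M^2h+1\le5g/M$.

**Lemma 3.** Suppose that all strands are good and there are no faults outside $\Gamma$. Let $n_j(\gamma)$ count the $j$-direction edges of a loop $\gamma$. Let $\operatorname{span}(\gamma)$ equal $d$ for a crossing loop and $0$ otherwise. Then

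$$
\kappa(\gamma)\ge n_j(\gamma)+\operatorname{span}(\gamma)-pd/4. \tag{E4}
$$

*Proof.* First reset every bridge cost to $+1$. This raises $\kappa(\gamma)$ by at most $6d/M$.

Traverse $\gamma$, list the strand vertices that it meets, and group maximal consecutive runs belonging to the same strand. This divides $\gamma$ into $J$ *visits*, each running from the first to the last vertex of a group, and connecting pieces that contain no strand edges. A connecting piece costs at least its number of $j$-direction edges plus the horizontal distance between its ends.

For a visit, define the height $i\pm t$, with the sign chosen so that it increases by one along each edge of the visited strand. Between two consecutive heights there is at most one edge of this strand, and the visit uses it at most once. All other edges of the visit cost $+1$.

Each height step between the endpoints of the visit is crossed an odd number of times, at a total cost no smaller than that of its strand edge. Every other height step is crossed an even number of times, at nonnegative total cost. Edges in the $j$ direction leave the height unchanged and cost $+1$. A visit therefore obeys the same bound as a connecting piece, less $5g/M$.

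Let $X$ be the sum, over all visits and connecting pieces, of the horizontal distance between their ends. Then $X\ge\operatorname{span}(\gamma)$. Distinct strands are at least $g$ columns apart, so $J\le X/g+1$. The modified cost is at least

$$
n_j+X-5gJ/M\;\ge\; n_j+(1-5/M)X-5g/M\;\ge\; n_j+\operatorname{span}(\gamma)-10d/M.
$$

Restoring the bridge costs and using $16/M\le p/4$ proves Eq. (E4). ∎

### 4. The burst distribution

Draw $r$ and $r'$ independently and uniformly from $[0,1/2]$. Given these values, $P_{\rm burst}$ has independent faults with the following rates:

- $1/2$ on $\Gamma$ and on the edge $f_*$ joining $(d-1,d,1)$ to $(d-1,d,2)$;
- $r$ on the $d-2$ horizontal edges between detectors of the line $j=d$, $t=1$;
- $r'$ on the set $Q$ of timelike edges of the second graph that join layers $2m-1$ and $2m$, for all $m\le T/2$;
- zero elsewhere.

The edges of $Q$ are vertex-disjoint, and $V/4\le|Q|<V$. Since one edge flips at most two detectors, the second graph contributes exactly $|x\cap Q|$ to $W$. It does not affect $\Delta$.

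**Lemma 4.** Every integer pair $(\Delta_*,W_*)$ with

$$
d/2\le\Delta_*\le(1-p/4)d,\qquad pV/8\le W_*\le V/8 \tag{E5}
$$

occurs as $(\Delta,W)$ under $P_{\rm burst}$ with probability at least $\beta^K/(2dV)$.

*Proof.* If $n$ edges share a rate uniform on $[0,1/2]$, each fault count $k\le n/2$ has probability

$$
2\int_0^{1/2}\binom nk r^k(1-r)^{n-k}\,dr\;\ge\;\int_0^1\binom nk r^k(1-r)^{n-k}\,dr=\frac1{n+1}. \tag{E6}
$$

Write $d-\Delta_*=2k+\iota$ with $\iota\in\{0,1\}$. With probability at least $\beta^K/(2d)$, all strands are good, the line in row $d$ has exactly $k$ faults, and $x_{f_*}=\iota$.

On this event, every crossing loop costs at least $\Delta_*$, and every noncrossing loop that meets row $d$ has nonnegative cost. There are three cases.

1. *The loop avoids row $d$.* If it is crossing, Lemma 3 gives a cost of at least $(1-p/4)d\ge\Delta_*$.
2. *The loop meets rows 1 and $d$.* Then $n_j\ge d-1$, while the faults in row $d$ lower its cost by at most $2(k+\iota)\le d/2+1$. By Lemma 3, the cost is at least its span.
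3. *The loop avoids row 1.* Between consecutive columns it can use at most one faulty horizontal edge. Its horizontal edges therefore cost at least $d-2k$ if it is crossing, and at least zero otherwise. The only other possible negative edge is $f_*$, so a crossing loop costs at least $d-2k-\iota=\Delta_*$. A cycle through $f_*$ has a second timelike edge that compensates for it. A path returning to the same boundary has two boundary edges, between a pair of columns with no faults, that do so.

Row $d$ contains a crossing path $\gamma_*$ of cost exactly $\Delta_*$. It is the straight line if $\iota=0$, and it steps through $f_*$ before its last horizontal edge if $\iota=1$.

Take $x+z$ attaining $C_{\rm same}$. Remove from $z$ all crossing loops, which are even in number, and all other loops that meet row $d$. This preserves the sector and does not raise the cost. The remainder is disjoint from $\gamma_*$, so adding $\gamma_*$ gives $C_{\rm opp}\le C_{\rm same}+\Delta_*$. Together with Eq. (E1), this shows that $\Delta=\Delta_*$.

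The first graph contributes some $W_1\le dh+d\le pV/8$ to $W$. Hence $0\le W_*-W_1\le|Q|/2$. By Eq. (E6) and independence, $|x\cap Q|=W_*-W_1$ with conditional probability at least $1/V$. ∎

### 5. Proof of Theorem 4

Take $p_1=\min\{20^{-4},1/(32C_*)\}$. Under $P_{\rm burst}$, the histories $x$ and $x+\Gamma$ are equally likely, have the same record, and lie in opposite sectors. Exactly half of the accepted burst shots fail, so

$$
\text{retained LEP}\ \ge\ P_{\rm u}\ \ge\ \tfrac12\rho\,\mathbb E_{\rm burst}\varphi. \tag{E7}
$$

If $\mathbb E_{\rm quiet}\varphi<\chi/2$, the coverage condition forces $\rho\,\mathbb E_{\rm burst}\varphi\ge\chi/2$. The retained LEP is then at least $\chi/4$.

Otherwise, by Lemma 2, Eq. (E2) fails on at most a fraction $\chi/4$ of quiet shots. Some integer pair satisfying Eq. (E2) must then have $\varphi\ge\chi/4$. This pair also satisfies Eq. (E5), so Lemma 4 and Eq. (E7) give

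$$
P_{\rm u}\ge\frac{\rho\chi\,\beta^K}{16\,dV}.
$$

Since $dV\le d^5$ and $d/\sqrt T\ge1$, Eq. (E3) proves (a).

If $\varphi$ is monotone, then $\varphi\ge\chi/4$ on the whole rectangle

$$
(1-p/2)d\le\Delta\le(1-p/4)d,\qquad pV/8\le W\le pV/4.
$$

This rectangle contains at least $p^2dV/128$ integer pairs, all satisfying Eq. (E5). Thus $P_{\rm u}\ge\rho\chi p^2\beta^K/2048$, which proves (b).

For (c), Theorem 3 gives coverage at least $(1-\rho)(1-o(1))>\chi$. The distribution in Eq. (9) is drifting, so Theorem 1 applies with $N\le6d^4$. Random thinning reduces the coverage to exactly $\chi$. ∎

## Appendix F: Relation to other methods

Sparsity on connected sets is a standard tool in threshold proofs [18,19]. It appears as $\alpha$-percolation in Ref. [20] and as closeness weight in Refs. [21,22]. The counting bound (A2), Eq. (D1) and the quiet-noise part of Theorem 2 follow that tradition. The deletion step in Appendix C is a multivalued-map argument of the kind used for finite-energy measures in percolation theory.

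The threshold results cited above assume weak noise. The contributions here are the use of sparsity as an acceptance test whose error bound survives strong noise, the optimal exponent of Theorem 1, and the separation in Theorem 4.

Scanning connected regions for an anomaly is established in statistics [23]. Syndrome counts have been used to detect bursts within specified burst models [24–26], and cluster scores [8] also use the geometry of the decoder output. Verification and accreditation protocols handle broader noise than we do, but consume additional test copies or trap circuits [27,28]. The chain rule uses only the record of the shot being judged.

Theorem 4 covers the complementary gap, the correction weight, and any learned function of the two. It gives no lower bound for cluster scores, reweighting methods, or networks that read the full record.

## References

[1] H. Bombín, M. Pant, S. Roberts, and K. I. Seetharam, PRX Quantum 5, 010302 (2024).

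[2] S. C. Smith, B. J. Brown, and S. D. Bartlett, Commun. Phys. 7, 386 (2024).

[3] G. D. Forney, IEEE Trans. Inf. Theory 14, 206 (1968).

[4] L. H. English, D. J. Williamson, and S. D. Bartlett, *Thresholds for postselected quantum error correction from statistical mechanics*, arXiv:2410.07598.

[5] M. McEwen et al., Nat. Phys. 18, 107 (2022).

[6] Google Quantum AI and Collaborators, arXiv:2611.21578.

[7] H. Chen, D. Xu, G. M. Sommers, D. A. Huse, J. D. Thompson, and S. Gopalakrishnan, arXiv:2510.05222.

[8] S.-H. Lee, L. H. English, and S. D. Bartlett, arXiv:2510.05795.

[9] H. Xie, N. Yoshioka, K. Tsubouchi, and Y. Li, arXiv:2601.17757.

[10] A. Wills, T. J. Yoder, and I. Chuang, arXiv:2605.20346.

[11] H. J. Kim, G. S. Min, S.-H. Lee, and J. Heo, arXiv:2611.23759.

[12] T. Haug, A. Canabarro, and L. Aolita, arXiv:2607.19563.

[13] C. Carty, T. Noszko, J. Roffe, and R. Bondesan, arXiv:2610.00504.

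[14] H. Chen, G. M. Sommers, J. W. Staples, and Y. F. Zhang, arXiv:2612.11713.

[15] T. Pandey, arXiv:2611.35323.

[16] A. C. Hoyt et al., *Decoder Model Compatibility Provides Information beyond the Logical Gap under Drifting and Correlated Quantum Noise*, arXiv:2609.29018.

[17] A. Dvoretzky and T. Motzkin, Duke Math. J. 14, 305 (1947).

[18] A. A. Kovalev and L. P. Pryadko, Phys. Rev. A 87, 020304(R) (2013).

[19] D. Gottesman, Quantum Inf. Comput. 14, 1338 (2014).

[20] O. Fawzi, A. Grospellier, and A. Leverrier, *Efficient decoding of random errors for quantum expander codes*, Proc. STOC (2018).

[21] A. O. Quintavalle, M. Vasmer, J. Roffe, and E. T. Campbell, PRX Quantum 2, 020340 (2021).

[22] Y. Zhao, Z. Han, and Z.-W. Liu, arXiv:2612.22323.

[23] E. Arias-Castro, E. J. Candès, and A. Durand, Ann. Statist. 39, 278 (2011).

[24] Y. Suzuki et al., arXiv:2501.00331.

[25] J. D. Chadwick et al., arXiv:2405.00146.

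[26] S. J. S. Tan, C. A. Pattison, M. McEwen, and J. Preskill, arXiv:2406.18897.

[27] K. Fujii and M. Hayashi, Phys. Rev. A 96, 030301(R) (2017).

[28] J. Mills, A. Sireesh, D. Leichtle, J. Roffe, and E. Kashefi, arXiv:2508.05523.
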